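# The Limits of Decision: a Classification of the Argument-Sequence Fragments of First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *argument-sequence fragment* of first-order logic fixes the order in which variables are quantified and prescribes the sequences of variables to which predicates may be applied. The ordered, fluted, forward and adjacent fragments are examples. We classify all such fragments of relational first-order logic without equality: each either has the finite model property or has undecidable satisfiability and finite satisfiability problems. When finitely many argument sequences are permitted, three combinatorial reduction rules decide which case holds, and in the first case satisfiable sentences have models of elementary size. An arbitrary fragment is decidable exactly when all its finite parts are. Consequently, the union of all decidable argument-sequence fragments is itself a recursive class of sentences with the finite model property.

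## 1 Introduction

The classical decision problem asks which syntactic restrictions make first-order satisfiability decidable. For restrictions on the quantifier prefix, the answer is known in full [6]. Quine [14] proposed a different sort of restriction: allow any pattern of quantifiers, but control the sequences of variables that occur as arguments of predicates. His proposal has produced several decidable logics, but no classification. We supply one, for relational logic without equality.

The logics in question use variables $x_1,x_2,\dots$, quantified in order of index, and treat the arguments of an atom as a word over these variables. Herzig's *ordered fragment* [9] permits the words $x_1\cdots x_j$. Purdy's *fluted fragment* [13] and Bednarczyk's *forward fragment* [2] permit the words $x_ix_{i+1}\cdots x_j$. The *adjacent fragment* $\mathcal{AF}$ of Bednarczyk, Kojelis and Pratt-Hartmann [3, 4] contains all three: it permits every word in which consecutive indices are equal or differ by one. In general, we specify a *scheme* $\mathcal W$, that is, a collection of *kinds*, each a set of words of a common length. In the fragment $\mathcal L(\mathcal W)$, every predicate must draw all its argument words from one kind. The fragments just named have one kind per arity; we allow several.

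The adjacent fragment has the finite model property and, like the fluted fragment [12], a Tower-complete satisfiability problem [3]. Its authors show that relaxing adjacency leads to undecidability [3, 4], and suggest that restrictions on argument sequences have no further meaningful decidable fragments to offer. Jaakkola [10] and Jaakkola and Kuusisto [11] settle a number of related logics generated by selections from a finite list of algebraic operators. Voigt [15] gives an extension of the fluted fragment that translates back into it.

Adjacency is not, however, the dividing line. Writing $12$ for $x_1x_2$, and so on, consider
$$\mathcal W_1=\{\{12,23\},\{13\}\},\qquad \mathcal W_2=\{\{12,23\},\{14\},\{234\}\}.$$
Both schemes allow atoms to connect the variables in a cycle, as in the $\mathcal L(\mathcal W_2)$-sentence
$$\forall x_1\forall x_2\forall x_3\forall x_4\,\big(r(x_1x_2)\wedge r(x_2x_3)\wedge t(x_2x_3x_4)\to s(x_1x_4)\big).$$
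It turns out that $\mathcal L(\mathcal W_1)$ is undecidable, whereas $\mathcal L(\mathcal W_2)$ has the finite model property. (Replacing $14$ by $1444$ gives a decidable example with one kind per arity.) Adding the kind $\{34\}$ to $\mathcal W_2$ destroys decidability again.

We prove that every fragment $\mathcal L(\mathcal W)$ either has the finite model property or is undecidable, and we give a criterion, effective for finite schemes, that says which (Theorem 18). To a finite scheme we attach a finite combinatorial object, its *atlas*, and simplify it by three rules. If nothing remains, the fragment has the finite model property. If the rules get stuck, the fragment can define a grid. It follows that there is a single recursive class of sentences, with the finite model property, that contains every decidable argument-sequence fragment (Corollary 19). We also identify a precise sense in which the suggestion of [3] is right: with one kind per arity, $\mathcal{AF}$ is the greatest decidable extension of the fluted fragment (Corollary 20).

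Several ingredients have precedents. Our first rule abstracts the variable elimination of [12, 3], with witnesses chosen at random as by Gurevich and Shelah [8]. The second is a relativized form of the argument for stratified many-sorted logic [1]. Our treatment of repeated variables generalizes the adjacent closure of [3], and the overall procedure is reminiscent of the reduction test for hypergraph acyclicity [5]. The main new steps are the third rule and the proof that the three rules are exhaustive (Lemmas 16 and 17).

## 2 Preliminaries

Signatures are relational, equality is absent, and $\top,\bot$ are available. We write $[1,k]$ for $\{1,\dots,k\}$ and $\mathbf x_j$ for $x_1\cdots x_j$. Tuples are functions. In particular, a word of length $m$ over $x_1,\dots,x_k$ is a function $w\colon[1,m]\to[1,k]$, and its value under an assignment $\beta\in A^k$ is $\beta\circ w$.

A formula is *orderly* if no subformula $\exists x_j\eta$ or $\forall x_j\eta$ has a free variable of index greater than $j$. Every sentence can be made orderly by renaming. A *kind* is a non-empty set of words of equal length, and a *scheme* is a set of kinds. The fragment $\mathcal L(\mathcal W)$ consists of the orderly formulas in which, for each predicate, some kind of $\mathcal W$ contains all the words to which that predicate is applied. A scheme is *finite* if it involves finitely many words. A *finite part* of $\mathcal W$ is a finite scheme each of whose kinds is included in a kind of $\mathcal W$. Thus $\mathcal L(\mathcal W)$ is the union of the fragments given by its finite parts.

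Some fragments, such as the fluted one, also prescribe the quantifier depth at which a word may occur. This does not affect decidability. An atom can be moved inwards using vacuous quantifiers, and a subformula can be moved out of a quantifier that binds none of its free variables by a case distinction on its truth value.

For a structure $\mathfrak A$ and a non-empty set $I$, let $\mathfrak A\times I$ be the structure on $A\times I$ whose relations ignore the second coordinate. Since equality is absent, a tuple satisfies the same formulas there as its projection does in $\mathfrak A$.

Until Theorem 18, $\mathcal W$ is a finite scheme with variables among $x_1,\dots,x_k$, where $k\ge1$. Discarding vacuous quantifiers, we assume that formulas use only these variables. Let $\mathcal W^+$ be $\mathcal W$ together with the singleton kinds $\{\mathbf x_j\}$ for $0\le j\le k$. A predicate applied only to $\mathbf x_j$ is a *prefix predicate*.

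**Lemma 1.** *From a sentence of $\mathcal L(\mathcal W^+)$ we can compute, in polynomial time, a sentence of $\mathcal L(\mathcal W^+)$ that is satisfiable over the same domains and has the form*
$$\bigwedge_{i\in I}\forall\mathbf x_{j_i-1}\exists x_{j_i}\,\gamma_i\ \wedge\ \forall\mathbf x_k\,\delta,\tag{1}$$
*where $\delta$ and the $\gamma_i$ are quantifier-free and the variables of $\gamma_i$ are among $\mathbf x_{j_i}$.*

*Proof.* Assume that the only quantifier is $\exists$. For each subformula $\eta$, let $[\eta]$ be a fresh atom $q_\eta(\mathbf x_\ell)$, where $\ell$ is the largest index free in $\eta$, or $0$ if there is none. For atomic and Boolean $\eta$, add the universally closed biconditional defining $[\eta]$. For $\eta=\exists x_j\eta'$, add $\forall\mathbf x_k([\eta']\to[\eta])$ and $\forall\mathbf x_{j-1}\exists x_j([\eta]\to[\eta'])$. By orderliness, these axioms say exactly that each $[\eta]$ is equivalent to $\eta$. Finally, assert the atom of the whole sentence. ∎

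**Lemma 2.** *From a sentence $\psi$ of $\mathcal L(\mathcal W^+)$ we can compute a sentence $\varphi$ of $\mathcal L(\mathcal W)$ such that $\psi\models\varphi$, and $\psi$ is satisfiable whenever $\varphi$ is.*

*Proof.* The normal form just constructed is a definitional extension. As $\varphi$ will contain no prefix predicates, we may therefore assume that $\psi$ has the form (1). For a truth assignment $\pi$ to the prefix predicates of arity at most $j$, define $\varphi_{j,\pi}$ by downward recursion:
$$\varphi_{k,\pi}=\delta[\pi],\qquad \varphi_{j,\pi}=\forall x_{j+1}\bigvee_{\pi'}\varphi_{j+1,\pi'}\ \wedge\bigwedge_{i:\,j_i=j+1}\exists x_{j+1}\bigvee_{\pi'}\big(\varphi_{j+1,\pi'}\wedge\gamma_i[\pi']\big).$$
Here $\pi'$ ranges over the extensions of $\pi$ to arity $j+1$, and brackets denote substitution of truth values. Put $\varphi=\bigvee_\pi\varphi_{0,\pi}$. Clearly $\psi\models\varphi$.

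If $\mathfrak A\models\varphi$, interpret the prefix predicates in $\mathfrak A\times(I\cup\{0\})$ in order of arity, so that each $j$-tuple satisfies $\varphi_{j,\pi}$ for the assignment $\pi$ it receives. The universal conjunct makes this possible. Taking the witness for $\gamma_i$ with second coordinate $i$ prevents conflicts between witnesses. ∎

A *domino system* $\mathcal D=(D,H,V)$ consists of a finite set $D$ and relations $H,V\subseteq D^2$. A *tiling* of $U^2$, where $U$ is $\mathbb N$ or $\mathbb Z/K\mathbb Z$ with $K\geq 1$, is a map $t\colon U^2\to D$ with $(t(m,n),t(m+1,n))\in H$ and $(t(m,n),t(m,n+1))\in V$ for all $m,n$. In the second case the tiling is *periodic*.

**Theorem 3** (Gurevich and Koryakov [7]; see also [6]). *The domino systems with a periodic tiling and those with no tiling of $\mathbb N^2$ are recursively inseparable.*

## 3 Atlases and their reduction

An atlas records which sets of variables can carry a relation, between which sets a relation can be moved, and which variables can be quantified. It has the following data:

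- finitely many disjoint, finite, non-empty sets called *charts*, whose elements we call *variables*;
- certain subsets of charts, called *cells*;
- certain bijections between cells, called *links*;
- for each non-empty cell, a non-empty set of its variables, called its *tips*.

We write $S-v$ for $S\setminus\{v\}$, and require the following.

**(A1)** The empty set and the charts are cells, and cells are closed under intersection.

**(A2)** The identity on any cell is a link. Links are closed under inverse, composition and restriction to subcells, and they map tips to tips.

**(A3)** If $v$ is a tip of $S$, then $S-v$ is a cell, $v$ is a tip of every subcell of $S$ containing $v$, and the union of any two such subcells is a cell.

For a subset $Y$ of a chart, let $\langle Y\rangle$ be the least cell including $Y$. Links commute with this operation. By (A3), every tip of $\langle Y\rangle$ lies in $Y$. In particular, a *principal* cell $\langle x\rangle$ has $x$ as its only tip, and $\langle x\rangle-x$ is a cell.

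### The atlas of a scheme

Repeated variables allow formulas to single out assignments in which certain variables coincide. We give each such coincidence pattern its own chart.

Call two words *matched* if they lie in a common kind of $\mathcal W^+$. The *pattern* of $w$ under an equivalence $\sim$ on $[1,k]$ is $\{(i,j):w(i)\sim w(j)\}$. The *designated* equivalences form the least family that contains equality and is closed under joins and under the following *transfer rule*: if $\sim$ is designated and $w,w'$ are matched, then the equivalence generated by $\{(w'(i),w'(j)):w(i)\sim w(j)\}$ is designated.

An assignment $\beta\in A^k$ *respects* $\sim$ if it is constant on each class. Let $\sim_\beta$ be the largest designated equivalence that $\beta$ respects.

**Lemma 4.** *If $w,w'$ are matched and $\beta\circ w=\beta'\circ w'$, then the pattern of $w$ under $\sim_\beta$ equals the pattern of $w'$ under $\sim_{\beta'}$.*

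*Proof.* The equivalence obtained from $\sim_\beta$ by the transfer rule is respected by $\beta'$, and so is included in $\sim_{\beta'}$. This gives one inclusion, and the other is symmetric. ∎

The atlas $\mathcal K(\mathcal W)$ has a chart $C_\sim$ for each designated $\sim$. It is a copy of the set of $\sim$-classes, ordered by their least members. We identify tuples in $A^{C_\sim}$ with assignments respecting $\sim$. If $w,w'$ are matched and have the same pattern under designated equivalences $\sim,\sim'$ respectively, we call the partial bijection
$$[w(i)]_\sim\mapsto[w'(i)]_{\sim'}$$
a *basic map*. The identity on any initial segment of a chart is basic. Let $\Sigma$ be the least set of partial bijections that contains the basic maps and is closed under inverse, composition of partial maps, and the following rule.

**(Fill)** If $\mathrm{id}_F,\mathrm{id}_G\in\Sigma$ and $F,G$ have the same maximum $v$, then $\mathrm{id}_{(F\cup G)-v}\in\Sigma$.

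This rule reflects the possibility of conjoining two formulas and then quantifying $v$.

Call $F$ a *support* if $\mathrm{id}_F\in\Sigma$. Supports are closed under intersection, so any two variables $a,b$ of a chart, possibly equal, lie in a least support $I(a,b)$. A subset $S$ of a chart is a cell if $I(a,b)\subseteq S$ for all $a,b\in S$. The links are the restrictions of members of $\Sigma$ to cells included in their domains. A variable $v$ is a tip of $S$ if some link $\gamma$ with domain $S$ sends $v$ to the maximum of $\gamma(S)$.

**Lemma 5.** *$\mathcal K(\mathcal W)$ is an atlas, computable from $\mathcal W$. Every support is a cell.*

*Proof.* Computability, (A1) and the last statement are immediate. Each $s\in\Sigma$ has a support as its domain, and maps supports included in that domain to supports. Hence $s(I(a,b))=I(sa,sb)$, so $s$ maps cells to cells, and (A2) follows.

For (A3), we may apply a link and assume $v=\max S$. Then $S-v$ is the intersection of $S$ with an initial segment, and $v$ is the maximum of every subcell containing it. For $a,b<v$, (Fill) gives $I(a,b)\subseteq I(a,v)\cup I(b,v)$. Thus the union of two subcells containing $v$ is a cell. ∎

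### Reduction rules

To *add a copy* of a non-empty cell $S$ is to introduce a new chart $S^*$ and a bijection $S\to S^*$, carry the subcells and their tips across, declare the bijection a link, and close under (A2). This creates no new links between old cells. The *facets* of a chart are the maximal cells strictly included in it.

**Split.** *If a chart has the form $\langle u,v\rangle$, possibly with $u=v$, add copies of its non-empty facets and delete the chart, with its non-empty cells and their links.*

The other two rules concern variables that are hidden inside a cell. Call a cell *proper* if it is neither empty nor a chart. A link is *deep* if it is a composite of links, each of which is a restriction of a link with strictly larger domain. Let $Q$ be a proper cell.

- The *thread* of $Q$ is the set of its images under deep links.
- A *trace* of $Q$ is a set $Q\cap F$, where $F$ is a cell of the same chart and neither of $Q,F$ includes the other.
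- The *boundary* $\partial Q$ is the least cell including $\gamma^{-1}(T)$ for every deep link $\gamma$ with domain $Q$ and every trace $T$ of $\gamma(Q)$.

Deep links preserve boundaries.

Fix a thread $\theta$ whose members satisfy $\partial Q\ne Q$, and *mark* the variables of $Q\setminus\partial Q$ for each $Q\in\theta$. Any cell meeting $Q\setminus\partial Q$ includes, or is included in, $Q$. Since the members of $\theta$ have equal size, each marked variable belongs to just one of them. The cells fall into three classes:

- *neutral* cells, which have no marked variable;
- *inner* cells, which have a marked variable and are included in a member of $\theta$;
- *outer* cells, which strictly include a member of $\theta$.

Each $\partial Q$ with $Q\in\theta$ is neutral. The marked variables of an outer cell are those of the members of $\theta$ that it includes. A link on an outer cell restricts to deep links on these members, so its image is outer. Hence links between non-inner cells preserve marks.

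Call $\theta$ *passive* if no $Q\in\theta$ contains a tip of a cell $S\supsetneq Q$, and *active* otherwise. If $v\in Q$ is such a tip, then $S-v$ leaves the trace $Q-v$, whence $\partial Q=Q-v$. So, in an active thread, each $Q$ has exactly one marked variable $x_Q$. It is a tip of $Q$, and no other variable of $Q$ is a tip of a cell strictly including $Q$.

Both remaining rules begin by adding a copy of each member of $\theta$. The copies are unmarked, so that every inner cell becomes linked to a neutral one.

**Erase.** *If $\theta$ is passive, add the copies and then delete the marked variables. The new cells are the unmarked parts $F^\circ$ of the old cells $F$. For a new cell $G$, let $\widehat G$ be the least old cell including it. The tips of $G$ are those of $\widehat G$, and the links $G\to G'$ are the restrictions of the old links $\widehat G\to\widehat{G'}$.*

**Detach.** *Suppose that $\theta$ is active, and that some $Q\in\theta$ is non-principal or has a non-deep link onto a proper cell. Add the copies. Delete the inner cells not in $\theta$, with their links, and delete all non-deep links to or from members of $\theta$. Make $x_Q$ the only tip of each $Q\in\theta$.*

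**Lemma 6.** *Each rule yields an atlas.*

*Proof.* Adding copies and deleting charts preserve the axioms, which deals with Split.

For Erase, note that $\widehat G^{\,\circ}=G$. Also, $\widehat G$ is not inner, because the unmarked part of an inner cell $F\subseteq Q$ is the smaller old cell $F\cap\partial Q$. Thus the links $\widehat G\to\widehat{G'}$ preserve marks, and commute with the operations $F\mapsto F^\circ$ and $H\mapsto\widehat H$ on subcells. The tips of $\widehat G$ lie in $G$, and $H\subseteq G$ implies $\widehat H\subseteq\widehat G$. Each axiom now follows by applying it to the cells $\widehat G$ and removing marked variables.

For Detach, a surviving cell containing $x_Q$ includes $Q$. So an old cell that is the intersection or union of two surviving cells survives. Surviving links preserve marks, and their restrictions to members of $\theta$ are deep. This gives (A1) and (A2). If $v$ is a tip of an outer cell $S$, then $S-v$ is too large to be deleted, and if $v$ lies in some $Q\in\theta$ with $Q\subseteq S$, then $v=x_Q$. Finally, $Q-x_Q$ is neutral. This gives (A3). ∎

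We record a consequence for Erase. Any link between non-inner cells $F,F'$ restricts to a new link $F^\circ\to F'^\circ$. Moreover, any tip of a non-inner cell $F$ is unmarked, by passivity, and so is a tip of $F^\circ$.

**Lemma 7.** *Every sequence of rule applications terminates.*

*Proof.* Let $b_n$ count the charts of size $n$. Let $a_n$ be the number of links between proper cells of size $n$, plus the number of pairs consisting of a proper cell of size $n$ and a subcell of it. No rule increases the largest chart size $m$. We show that $(a_m,b_m,a_{m-1},b_{m-1},\dots,a_1,b_1)$ decreases lexicographically.

Adding a copy of a cell of size $n$ affects only $b_n$ and later entries. Splitting a chart of size $n$ therefore lowers $b_n$ and leaves earlier entries unchanged. The same holds for Erase, where $n$ is the largest size of a chart with a marked variable. For Detach, let $n$ be the size of the members of $\theta$. No entry before $a_n$ increases, and $a_n$ drops, because we delete either a cell $\langle x_Q\rangle\subsetneq Q$ or a link between proper cells of size $n$. ∎

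An atlas is *irreducible* if no rule applies. It then has the following properties.

**(I1)** No chart has the form $\langle u,v\rangle$. In particular, principal cells are proper.

**(I2)** If $Q$ is proper and $\partial Q\ne Q$, then $Q=\langle x\rangle$ for some $x$, every link with domain $Q$ is deep, and for some such link $\gamma$ the variable $\gamma(x)$ is a tip of a cell strictly including $\gamma(Q)$.

No trace of a principal cell contains its generator, so (I2) applies to all principal cells.

Call $\mathcal W$ *tame* if some sequence of rules removes every chart of $\mathcal K(\mathcal W)$. Call it *wild* if some sequence leads to an irreducible atlas that still has a chart. By Lemma 7, at least one of these holds.

**Example 8.** For both schemes of Section 1, only equality is designated.

In $\mathcal K(\mathcal W_1)$, all subsets of the chart $123$ are cells, and their tips are their maxima. Each two-element cell is covered by its traces. All links between singletons arise from $12\to23$ and are deep, and $2$ is a tip of $12$. The atlas is irreducible, so $\mathcal W_1$ is wild.

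The non-empty cells of $\mathcal K(\mathcal W_2)$ are the singletons and $12,23,14,123,234,1234$. The cell $23$ forms an active thread, with boundary $2$. Detach it, and remove the new copy by splitting. The link $12\to23$ has now gone, so the cell $1$ forms a passive thread. Erase it. The main chart becomes $234=\langle3,4\rangle$, and Split removes all that remains. So $\mathcal W_2$ is tame.

## 4 Finite models for tame schemes

An *arrow* $f\colon F\to S$ is a link from $F$ onto a subcell of $S$. A *palette* assigns to each cell a finite set of colours, and to each arrow $f\colon F\to S$ a map $\lambda\mapsto\lambda\cdot f$ from colours of $S$ to colours of $F$, with $\lambda\cdot\mathrm{id}=\lambda$ and $(\lambda\cdot f)\cdot g=\lambda\cdot(f\circ g)$. A *colouring* $\chi$ of a non-empty set $A$ gives each $\bar a\in A^S$ a colour of $S$, in such a way that
$$\chi(\bar a\circ f)=\chi(\bar a)\cdot f.\tag{2}$$
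It suffices to check (2) for links and inclusions. For cells $P\subseteq Q$ and $\bar p\in A^P$, let $\mathrm{Ext}^\chi_Q(\bar p)$ be the set of colours of extensions of $\bar p$ to $Q$. A colouring $\kappa$ of $B$, with the same palette, *imitates* $\chi$ if the following hold for every cell $S$.

**(M1)** Every colour of a tuple in $B^S$ is the colour of a tuple in $A^S$.

**(M2)** For each tip $v$ of $S$ and each $\bar b\in B^{S-v}$, there is $\bar a\in A^{S-v}$ with $\mathrm{Ext}^\chi_S(\bar a)\subseteq\mathrm{Ext}^\kappa_S(\bar b)$.

An atlas is *controlled* if every colouring with at most $N$ colours per cell is imitated on a finite set, of size bounded by an elementary function of $N$. The function may depend on the atlas. The atlas without charts is controlled. We show that this property passes backwards along the rules. All quantities introduced in doing so are elementary in $N$.

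By (2), the colours on a cell determine, by *transport*, those on any linked cell. Adding copies thus has no effect on colourings or imitation.

We may also assume that $\chi$ is *rigid*: if a link $g\colon S\to S$ fixes $\chi(\bar a)$, then $\bar a\circ g=\bar a$. To arrange this, order $A$ linearly and include in each colour the total preorder that the tuple induces on $S$. An automorphism of a finite total preorder preserves each of its classes.

A *feature* is a function $h$ from some $A^F$, with $F$ a cell, to a finite set. Given finitely many features, the *type* of $\bar a\in A^S$ lists the values $h(\bar a\circ f)$ for all features $h$ and all arrows $f$ from the cell of $h$ to $S$.

**Lemma 9.** *Over a controlled atlas, any finite family of features $h$ on $A$ has counterparts $h^B$ on a finite set $B$ such that the types in $B$ imitate those in $A$.*

*Suppose the family includes a colouring $\chi$ and the functions $e_{P,Q}(\bar p)=\mathrm{Ext}^\chi_Q(\bar p)$. Then $\kappa=\chi^B$ is a colouring imitating $\chi$, and $\mathrm{Ext}^\kappa_Q(\bar p)\subseteq e^B_{P,Q}(\bar p)$ for $\bar p\in B^P$. Equality holds if $P=Q-v$ for a tip $v$ of $Q$.*

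*Proof.* Types form a colouring. Take a finite imitation, and let $h^B(\bar b)$ be the entry $(h,\mathrm{id})$ in the colour of $\bar b$. By (2), this colour is then the type of $\bar b$. By (M1), any relationship among the entries of a type that holds throughout $A$ holds throughout $B$. This shows that $\kappa$ is a colouring and gives the inclusion; (M1) and (M2) pass from types to colours. For equality, the tuple $\bar a$ supplied by (M2) has the same type as $\bar p$, so $e^B_{P,Q}(\bar p)=\mathrm{Ext}^\chi_Q(\bar a)\subseteq\mathrm{Ext}^\kappa_Q(\bar p)$. ∎

In the next three lemmas, $\mathcal K'$ is a controlled atlas obtained from $\mathcal K$ by one rule, and $\chi$ is a colouring of $A$ over $\mathcal K$.

**Lemma 10.** *If the rule is Split, then $\mathcal K$ is controlled.*

*Proof.* Let $C=\langle u,v\rangle$ be the deleted chart, with $v$ a tip. By transport, colourings over $\mathcal K'$ extend to all cells other than $C$. If $C$ is linked to another cell, they extend to $C$ too, and we are done. Otherwise, the only arrows from $C$ are the links $C\to C$. These form a group $\Gamma$.

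One facet of $C$ is $Q_1=C-v$. If some smaller cell than $C$ contains $v$, then the union $Q_2$ of all such cells is a cell omitting $u$, and is the only other facet. In that case put $P=Q_1\cap Q_2$.

Assume $\chi$ rigid, and obtain $B$ and $\kappa$ from Lemma 9. Pull back $\kappa$ and all features to $B_n=B\times[1,n]$. We must colour the tuples $\bar b\in B_n^C$. Call a colour *admissible* for $\bar b$ if it is $\chi(\bar a)$ for some $\bar a\in A^C$ that has the same colours as $\bar b$ on the facets and is fixed by the stabilizer $\Gamma_{\bar b}$.

**Stage 1: every tuple has an admissible colour.** Choose $\bar a_1\in A^{Q_1}$ with the same type as $\bar b|Q_1$. If there is only one facet, any extension of $\bar a_1$ will do, by rigidity.

Suppose there are two facets, and no member of $\Gamma_{\bar b}$ exchanges them. By Lemma 9, $\kappa(\bar b|Q_2)\in e_{P,Q_2}(\bar a_1|P)$. So $\bar a_1$ has an extension with the right colours on both facets. By rigidity on each facet, $\Gamma_{\bar b}$ fixes this extension.

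Suppose some $g\in\Gamma_{\bar b}$ exchanges the facets. By rigidity on $P$, the tuples $\bar a_1$ and $\bar a_1\circ(g|Q_2)$ agree on $P$. Their union $\bar a$ has the right colours on both facets. It is therefore fixed by the members of $\Gamma_{\bar b}$ that preserve each facet, including $g^2$. By its definition it is then fixed by $g$, and so by all of $\Gamma_{\bar b}$.

**Stage 2: witnesses are plentiful.** Let $z$ be any tip of $C$. Then $C-z$ is a facet, and the other facet, if any, is $P\cup\{z\}$, with tip $z$. Given $\bar b\in B_n^{C-z}$, choose $\bar a\in A^{C-z}$ of the same type, and let $a\in A$. By Lemma 9, there is $b\in B$ such that every extension of $\bar b$ by an element $(b,i)$ has the same colours on the facets as $\bar aa$.

If $(b,i)$ does not occur in $\bar b$, the stabilizer of this extension fixes $z$ and $\bar b$, and hence fixes $\bar aa$. Thus $\chi(\bar aa)$ is admissible for at least $n-|C|$ extensions of $\bar b$. They have different sets of entries, so they lie in different $\Gamma$-orbits.

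**Stage 3: choosing colours.** Independently for each orbit, give a representative a uniformly random admissible colour, and colour the rest of the orbit by (2). This is well defined, because the stabilizer fixes the colour. The result is a colouring satisfying (M1). By Stage 2, (M2) fails with probability at most
$$|C|\cdot N\cdot(n|B|)^{|C|}\,(1-1/N)^{n-|C|}.$$
This is less than $1$ for some $n$ polynomial in $N$ and $|B|$. ∎

For the other rules, we suppose that the copies have already been added to $\mathcal K$. Neutral cells keep their tips, and the links between them, in $\mathcal K'$. An imitation $\kappa$ on the neutral cells extends by transport in $\mathcal K$ to an imitation $\kappa_0$ on all non-outer cells. It remains to colour the outer cells compatibly with $\kappa_0$.

**Lemma 11.** *If the rule is Detach, then $\mathcal K$ is controlled.*

*Proof.* Restrict $\chi$ to $\mathcal K'$, and obtain $B$ and $\kappa$ from Lemma 9. On a cell $Q\in\theta$, the colourings $\kappa$ and $\kappa_0$ may differ, since the latter comes from the copy $Q^*$. However,
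$$\mathrm{Ext}^{\kappa}_Q(\bar p)=\mathrm{Ext}^{\kappa_0}_Q(\bar p)\qquad(\bar p\in B^{\partial Q}).\tag{3}$$
Indeed, $\partial Q$ is still linked to its copy. The features recording extensions to $Q$ and to $Q^*$ correspond throughout $A$, hence throughout $B$, and both are exact by Lemma 9.

Order $B$ linearly. We colour $B\times B$, writing tuples as pairs $(\bar b,\bar c)$. On a non-outer cell, use the colour $\kappa_0(\bar b)$. On an outer cell $S$, use $\kappa(\bar d)$, where $\bar d$ agrees with $\bar b$ on unmarked variables. For $Q\in\theta$ with $Q\subseteq S$, we choose $\bar d(x_Q)$ so that
$$\kappa(\bar d|Q)=\kappa_0(\bar b|Q).\tag{4}$$
We take $\bar c(x_Q)$ if this value satisfies (4), and otherwise the least value that does. Such a value exists by (3).

The passage to $\bar d$ commutes with links and inclusions between outer cells. On neutral subcells, $\bar d$ agrees with $\bar b$. An inner subcell of $S$ lies in some $Q\in\theta$ with $Q\subseteq S$, where (4) applies. This verifies (2), and (M1) is clear.

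For (M2), let $v$ be a tip of an outer cell $S$, and fix a tuple on $S-v$. Since $v$ lies in no $\partial Q$ with $Q\in\theta$ and $Q\subseteq S$, this determines $\bar d$ on $S-v$. As the value at $v$ varies, $\bar d(v)$ ranges over all of $B$. This is obvious if $v$ is unmarked. If $v=x_Q$, put the desired value in the second coordinate and use (3) to choose the first. So the extension colours are exactly $\mathrm{Ext}^\kappa_S(\bar d|(S-v))$, and (M2) for $\kappa$ applies. ∎

**Lemma 12.** *If the rule is Erase, then $\mathcal K$ is controlled.*

*Proof.* Replacing $A$ by $A\times\mathbb N$, we may assume that $A$ is infinite, and then that $\chi$ is rigid.

**Stage 1: representatives.** For $Q\in\theta$ and $\bar p\in A^{\partial Q}$, choose distinct elements $r^Q_1(\bar p),\dots,r^Q_m(\bar p)$, where $m=N|Q|$, such that every colour in $\mathrm{Ext}^\chi_Q(\bar p)$ is realized by an extension whose new entries are among them. By choosing once in each orbit of pairs $(Q,\bar p)$ under deep links, we make these lists invariant under deep links.

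Let $F$ be neutral, outer, or a member of $\theta$. An *index* for $F$ is a map $\iota$ from its marked variables to $[1,m]$. For $\bar a\in A^{F^\circ}$, let $\bar a[\iota]\in A^F$ be the extension giving each marked variable $x$ of $Q\subseteq F$ the value $r^Q_{\iota(x)}(\bar a|\partial Q)$. Define features over $\mathcal K'$ by
$$h_{F,\iota}(\bar a)=\chi(\bar a[\iota]).$$
For neutral $F$, this is just $\chi$. Suppose $f\colon F\to S$ is an arrow between cells of the three sorts above, and is an inclusion, a link between non-inner cells, or a deep link between members of $\theta$. Then $f$ restricts to an arrow $f^\circ\colon F^\circ\to S^\circ$ of $\mathcal K'$, and
$$h_{F,\iota\circ f}(\bar a\circ f^\circ)=h_{S,\iota}(\bar a)\cdot f.\tag{5}$$
Apply Lemma 9. The identities (5) hold in $B$, and we obtain $\kappa_0$ on the non-outer cells.

**Stage 2: choosing indices.** For $Q\in\theta$ and $\bar a\in A^Q$, some $\iota$ satisfies $h_{Q,\iota}(\bar a|\partial Q)=\chi(\bar a)$. This is a property of the type of the corresponding tuple on $Q^*$. Hence each $\bar b\in B^Q$ has an index $\iota(\bar b)$ with
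$$h^B_{Q,\iota(\bar b)}(\bar b|\partial Q)=\kappa_0(\bar b).\tag{6}$$
Suppose a deep link $g\colon Q\to Q$ fixes $\bar b$, and therefore the colour (6). By (M1), that colour is $\chi(\bar p[\iota(\bar b)])$ for some $\bar p\in A^{\partial Q}$. By rigidity, $g$ fixes $\bar p[\iota(\bar b)]$. Since the representatives are distinct, $g$ fixes $\iota(\bar b)$. We can therefore choose one index per orbit and transport it using (5), so that $\iota(\bar b\circ\gamma)=\iota(\bar b)\circ\gamma$ for all deep links $\gamma$.

**Stage 3: outer cells.** Give a tuple $\bar b$ on an outer cell $S$ the colour $h^B_{S,\iota}(\bar b|S^\circ)$, where $\iota$ is the union of the indices $\iota(\bar b|Q)$ for $Q\in\theta$, $Q\subseteq S$. Equation (2) follows from (5) and Stage 2; for an inner subcell, first restrict to the relevant $Q$ and use (6). Property (M1) is inherited from the features.

Let $v$ be a tip of $S$. By passivity, it lies in no $Q\in\theta$ with $Q\subseteq S$. So a tuple $\bar b\in B^{S-v}$ already determines $\iota$. Since $v$ is a tip of $S^\circ$, (M2) over $\mathcal K'$ gives $\bar a\in A^{S^\circ-v}$ all of whose extension types are realized over $\bar b|(S^\circ-v)$. The tuple $\bar a[\iota]\in A^{S-v}$ is then as required by (M2) for $\bar b$. ∎

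**Theorem 13.** *If $\mathcal W$ is tame, every satisfiable sentence $\varphi$ of $\mathcal L(\mathcal W)$ has a finite model. For fixed $\mathcal W$, its size is elementary in the length of $\varphi$.*

*Proof.* By Lemmas 10–12, $\mathcal K(\mathcal W)$ is controlled. Let $\mathfrak A$ be a model of the normal form (1) of $\varphi$. For each atom $\alpha=p(w)$ of (1) and each designated $\sim$, the truth value of $\alpha$ is a feature $h_{\alpha,\sim}$ on the image of $w$ in $C_\sim$. If $p(w)$ and $p(w')$ have the same pattern under $\sim$ and $\sim'$, their features agree along the corresponding basic map. Lemma 9 gives a finite set $B$ on which the same holds. Replace $B$ by $B\times[1,k]$, pulling back the features.

For $\beta\in B^k$ and an atom $\alpha=p(w)$ of (1), let the truth value of $p$ at $\beta\circ w$ be the value of $h^B_{\alpha,\sim_\beta}$ at $\beta$. By Lemma 4, these stipulations are consistent. Make all remaining facts false. By (M1) on the chart $C_{\sim_\beta}$, every $\beta$ satisfies $\delta$.

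Now consider a conjunct $\forall\mathbf x_{j-1}\exists x_j\gamma_i$ and a tuple $\bar b\in B^{j-1}$. Extend $\bar b$ to $\beta\in B^k$ by distinct new elements. The indices $j,\dots,k$ form singleton classes of $\sim_\beta$. Apply (M2) to the initial segment of $C_{\sim_\beta}$ with tip $\{j\}$. Since $\mathfrak A$ satisfies the conjunct, we obtain $b$ such that the features of $\bar bb$ in this chart make $\gamma_i$ true. By changing its last coordinate, we may assume that $b$ does not occur in $\bar b$. Extend $\bar bb$ to $\beta'$ by distinct new elements. Then $\beta$ and $\beta'$ satisfy the same equalities, so $\sim_{\beta'}$ equals $\sim_\beta$. Hence $\beta'$ satisfies $\gamma_i$. ∎

## 5 Undecidability for wild schemes

Fix a domino system $\mathcal D=(D,H,V)$. Let $\sigma$ consist of a unary predicate $\mathrm{zero}$, binary predicates $\approx$ and $\mathrm{succ}$, and a binary predicate $d$ for each $d\in D$. Let $\Theta$ be the finite universal theory stating the following.

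- The relation $\approx$ is an equivalence and a congruence for all predicates.
- Any two zeros are $\approx$-related, and $\mathrm{succ}(u,x)\wedge\mathrm{succ}(u,y)$ implies $x\approx y$.
- Each ordered pair satisfies exactly one $d\in D$.
- If $\mathrm{succ}(x,x')$, then $d(x,y)\wedge d'(x',y)$ implies $(d,d')\in H$, and $d(y,x)\wedge d'(y,x')$ implies $(d,d')\in V$.

Over any atlas, there is a palette whose colours on $S$ are the models of $\Theta$ with universe $S$, the empty structure being allowed. Arrows act by pulling back relations. Given a colouring with this palette, we say that an atom over the variables of $S$ holds *in* $\bar a\in A^S$ if it holds in the colour of $\bar a$.

Such a colouring is a *local model* if it meets the following demands. For every cell $S$ with tip $v$, every tuple on $S-v$ has an extension to $S$ in which $\mathrm{zero}(v)$ holds. For each $u\in S-v$, it also has one in which $u\approx v$ holds, and one in which $\mathrm{succ}(u,v)$ holds.

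**Lemma 14.** *From $\mathcal D$ we can compute a sentence $\varphi_{\mathcal D}$ of $\mathcal L(\mathcal W)$ with the following properties. If $\mathcal D$ has a periodic tiling, then $\varphi_{\mathcal D}$ has a finite model. If $\varphi_{\mathcal D}$ is satisfiable, then $\mathcal K(\mathcal W)$ has a local model.*

*Proof.* By Lemma 2, we may work in $\mathcal L(\mathcal W^+)$. Take fresh $k$-ary prefix predicates, giving an atom $E_\sim$ for each designated $\sim$, and an atom $[\alpha]$ for each $\sigma$-atom $\alpha$ over the variables of a single chart. Extend $[\cdot]$ to Boolean combinations. The sentence is the conjunction of the universal closures of the following formulas, with a fresh predicate $q$ for each instance of (b) and (d).

(a) $E_=$, and $E_\sim\wedge E_{\sim'}\to E_{\sim\vee\sim'}$.

(b) $(E_\sim\to q(w))\wedge(q(w')\to E_{\sim'})$, whenever the transfer rule produces $\sim'$ from $\sim,w,w'$.

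(c) $[\vartheta]$, for each quantifier-free instance $\vartheta$ of $\Theta$ over the variables of a chart.

(d) $\big(E_\sim\to([\alpha]\leftrightarrow q(w))\big)\wedge\big(E_{\sim'}\to([s\alpha]\leftrightarrow q(w'))\big)$, for each basic map $s$ arising from $w,w',\sim,\sim'$ and each $\sigma$-atom $\alpha$ over its domain.

(e) $\exists x_j\forall x_{j+1}\cdots\forall x_k\,[\rho]$, where $j$ is the least member of a variable $v$ of a chart, and $\rho$ is $\mathrm{zero}(v)$, or is $u\approx v$ or $\mathrm{succ}(u,v)$ with $u<v$.

A periodic tiling gives a model of $\Theta$ on $\mathbb Z/K\mathbb Z$, with the usual zero and successor and with $\approx$ as equality. Over this domain, let $E_\sim$ hold exactly of the assignments respecting $\sim$. Evaluate $[\alpha]$ by giving each class the value of its least member. In (b), let $q$ state the equalities in the pattern of $w$ under $\sim$. In (d), let $q$ evaluate $\alpha$ at the appropriate argument positions. All the conjuncts are then true.

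Conversely, take any model, with domain $A$. By induction on the generation of $\sim$, (a) and (b) make $E_\sim$ true of every assignment respecting $\sim$. For the transfer step, note that if $\beta'$ respects $\sim'$, then $\beta'\circ w'=\beta\circ w$ for some $\beta$ respecting $\sim$.

For a tuple $\bar a$ on a chart $C$, the atoms $[\alpha]$ define a structure $M(\bar a)$ with universe $C$. By (c), it satisfies $\Theta$. Call a partial bijection $s$ *sound* if it is a partial isomorphism from $M(\bar a)$ to $M(\bar a')$ whenever $\bar a'\circ s$ agrees with $\bar a$ on the domain of $s$. We claim that all members of $\Sigma$ are sound.

Basic maps are sound by (d), and inverses of sound maps are sound. So are composites: if $\bar a''\circ t\circ s$ agrees with $\bar a$, then some intermediate tuple extends both $\bar a\circ s^{-1}$ and $\bar a''\circ t$.

For (Fill), let $\bar a,\bar a'$ agree on $(F\cup G)-v$, and let $\alpha$ be an atom over that set. The identity on the initial segment below $v$ is sound, so changing the value at $v$ does not affect $\alpha$. If the variables of $\alpha$ all lie in $F$, or all in $G$, give $v$ the same value in both tuples and apply soundness of $\mathrm{id}_F$ or $\mathrm{id}_G$. Otherwise we may suppose $\alpha=r(y,z)$ with $y\in F$ and $z\in G$. By (e), choose the value at $v$ so that $y\approx v$ holds in $M(\bar a)$, and use the same value in $\bar a'$. The tuples now agree on both $F$ and $G$. So $y\approx v$ holds in both structures, and they agree on $r(v,z)$. By congruence they agree on $\alpha$. This proves the claim.

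Colour a tuple on a cell $S$ by the restriction to $S$ of $M(\bar a)$, where $\bar a$ is any extension to the chart. This is independent of the extension, since an atom in variables $y,z$ depends only on the values on $I(y,z)\subseteq S$. Likewise, (2) follows from soundness of the restrictions of links to the supports $I(y,z)$. Finally, (e) gives the demands when $v=\max S$, and the other demands follow by transport. ∎

**Lemma 15.** *If an atlas has a local model, so does any atlas obtained from it by a rule.*

*Proof.* Colour the added copies by transport. Split and Detach then only discard cells, links and tips. For Erase, fix $a_0\in A$. Given a tuple on a new cell $G$, extend it to $\widehat G$ by giving every marked variable the value $a_0$, and restrict the resulting colour to $G$. Since the links $\widehat G\to\widehat{G'}$ preserve marks, this is a colouring. Its demands are among those for the cells $\widehat G$. ∎

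For the next two lemmas, fix an irreducible atlas and a local model over it, with domain $A$. We shall find a copy of the natural numbers in the local model. The element representing a number must be allowed to depend on the variable $x$ at which it is placed, and on the values of the other variables of $\langle x\rangle$.

A *selector* is a family of functions $g_x\colon A^{\langle x\rangle-x}\to A$, one for each variable, such that $g_x(\bar p\circ\gamma)=g_{\gamma(x)}(\bar p)$ for every link $\gamma$ with domain $\langle x\rangle$. Given selectors $g^0,g^1,\dots$, say that $x$ *has level $n$* in a tuple $\bar b$ if
$$\bar b(x)=g^n_x\big(\bar b|(\langle x\rangle-x)\big).$$
Links and restriction to subcells preserve levels. For cells $Q\subseteq S$, each $\bar a\in A^Q$ has a unique extension to $S$ in which all new variables have level $n$, by recursion on the size of $\langle x\rangle$. We call this its *$n$-filling*. Its restriction to a subcell $F$ is the $n$-filling of $\bar a|(Q\cap F)$ to $F$.

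**Lemma 16.** *There are selectors $g^0,g^1,\dots$ such that the following hold for all $n$, all cells $P\subseteq Q\subseteq S$ and all $\bar b\in A^S$.*

**(E$_n$)** *If all variables of $S\setminus P$ have level $n$, then they are pairwise $\approx$-related in $\bar b$.*

**(S$_n$)** *If all variables of $Q\setminus P$ have level $n+1$, and all those of $S\setminus Q$ have level $n$, then $\mathrm{succ}(u,x)$ holds in $\bar b$ for all $u\in S\setminus Q$ and $x\in Q\setminus P$.*

*Proof.* Well-order $A$. Let $g^0_x(\bar p)$ be the least value for $x$ that makes $\mathrm{zero}(x)$ hold. This is a selector, and (E$_0$) follows from $\Theta$. Given $g^n$ satisfying (E$_n$), we construct $g^{n+1}$ and prove (E$_{n+1}$) and (S$_n$).

**Stage 1: the new selector.** Let $Q$ be a proper cell and $\bar a\in A^Q$. Say that $x\in Q$ is *next in $\bar a$* if, in the $n$-filling of $\bar a$ to its chart, $\mathrm{succ}(u,x)$ holds for some $u\notin Q$. By (E$_n$) and congruence, it then holds for every such $u$. We note three facts.

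(i) Deep links preserve being next. It suffices to consider the restriction of a link on a cell $F\supsetneq Q$. We can take $u\in F\setminus Q$, and the link commutes with filling to $F$.

(ii) If $x$ lies in a trace $T=Q\cap F$, then $x$ is next in $\bar a$ exactly when it is next in $\bar a|T$. Again take $u\in F\setminus Q$, and observe that the two fillings agree on $F$.

(iii) If $x$ is next in $\bar a$, then a variable $y\in Q$ is next exactly when $x\approx y$ holds. This follows from $\Theta$.

Let $g^{n+1}_x(\bar p)$ be the least $a$ such that $x$ is next in the tuple $\bar pa$ on $\langle x\rangle$. To see that $a$ exists, use (I2) and (i) to assume that $x$ is a tip of a cell $F\supsetneq\langle x\rangle$. Take the $n$-filling of $\bar p$ to $F-x$, pick $u\in F\setminus\langle x\rangle$, and choose a value $a$ for $x$ that makes $\mathrm{succ}(u,x)$ hold. The result is the $n$-filling of $\bar pa$ to $F$, so $x$ is next in $\bar pa$. By (I2), all links on principal cells are deep, so (i) shows that $g^{n+1}$ is a selector.

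**Stage 2: a conditional statement.** We prove the following.

(∗) *Let $P\subseteq Q$ be cells, with $Q$ proper. If the variables of $Q\setminus P$ have level $n+1$ and are pairwise $\approx$-related in $\bar a\in A^Q$, then they are all next in $\bar a$.*

We use induction on $|Q|$, and may assume $P\ne Q$. By (iii), it suffices to find one next variable outside $P$. If $Q=\langle x\rangle$, then $x\notin P$, and $x$ is next by the definition of $g^{n+1}$. Otherwise $\partial Q=Q$ by (I2). After applying a deep link, we may therefore assume that $Q$ has a trace $T\not\subseteq P$. By the inductive hypothesis for $T\cap P\subseteq T$, a variable of $T\setminus P$ is next in $\bar a|T$. By (ii), it is next in $\bar a$.

**Stage 3: proof of (E$_{n+1}$).** Suppose $P\subseteq S$ and $\bar b$ form a counterexample with $|S|$ least. Then $S=\langle x,y\rangle$ for some $x,y\notin P$ with $x\not\approx y$. By (I1), $S$ is proper. We may assume that $y$ is a tip of $S$. Put $R=S-y$, a proper cell including $P$.

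By minimality, in each strictly smaller subcell of $S$, the variables outside $P$ are pairwise $\approx$-related. In particular, all variables of $R\setminus P$ are related to $x$, and so none is related to $y$. Any link with domain $S$ carries this configuration to another with the same properties. We call the latter an *image*, and denote its parts by $S',R',P',x',y',\bar b'$.

First, $y'$ is next in $\bar b'$, for every image. If $S'=\langle y'\rangle$, this is the definition of level $n+1$. Otherwise $S'$ is not principal, since $y'$ is a tip, and so $\partial S'=S'$. As $R'$ is a cell, some trace contains $y'$ after applying a deep link. By minimality, (∗) applies to this trace, and (i) and (ii) give the assertion.

It follows that

(†) *in no image does a trace of $S'$ meet $R'\setminus P'$.*

Indeed, a variable $z$ in such an intersection would be next by (∗) and (ii), and then (iii) would give $z\approx y'$.

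We show that $R$ violates (I2). In any image, a cell $F\supsetneq R'$ must include $S'$. For $F\cap S'$ contains $x'$, so (†) makes $F$ comparable with $S'$, and $S'$ has just one more variable than $R'$. Consequently, by induction on the number of factors, every deep link on $R$ extends to a link on $S$. Thus it maps $R$ to the cell $R'$ of an image, and maps $P$ to $P'$.

Now let $F$ be a cell incomparable with such an $R'$. If $F\not\subseteq S'$, then $F\cap S'$ is a trace of $S'$, so $F\cap R'\subseteq P'$ by (†). If $F\subseteq S'$, then $y'\in F\ne S'$. By minimality, every variable of $F\setminus P'$ is related to $y'$, and again $F\cap R'\subseteq P'$. Hence $\partial R\subseteq P\subsetneq R$.

By (I2), $R=\langle z\rangle$ for some $z$, necessarily outside $P$. Also, in some image, $z'$ is a tip of a cell strictly including $R'$. That cell includes $S'$, so $z$ is a tip of $S$. Having two tips, $S$ is not principal, and so $\partial S=S$. Since $S-z$ is a cell, in some image a trace of $S'$ contains $z'$. This contradicts (†), and proves (E$_{n+1}$).

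Finally, (S$_n$) is vacuous unless $P\subsetneq Q\subsetneq S$. In that case, (E$_{n+1}$) and (∗) show that the variables of $Q\setminus P$ are next in $\bar b|Q$. Since $\bar b$ is the $n$-filling of $\bar b|Q$, (S$_n$) follows. ∎

**Lemma 17.** *If an irreducible atlas with at least one chart has a local model, then $\mathcal D$ tiles $\mathbb N^2$.*

*Proof.* Let $C$ be a chart, with tip $v$. By (I1), some facet $F_1$ contains $v$. Pick $u\in C\setminus F_1$. By (I1) again, some facet $F_2$ includes $\langle u,v\rangle$. By (A3), $F_1\cup F_2$ is a cell, and so equals $C$. Put
$$F_3=C-v,\qquad U_i=C\setminus F_i,\qquad P=F_1\cap F_2\cap F_3.$$
The sets $U_1,U_2,U_3$ are non-empty and partition $C\setminus P$. The union of $P$ with any of them, or any two of them, is a cell. Pick $u_i\in U_i$ and $\bar p\in A^P$.

Let $\bar b(n_1,n_2,n_3)\in A^C$ be the tuple whose restriction to $P\cup U_i$ is the $n_i$-filling of $\bar p$. The atoms that hold between $u_i$ and $u_j$, for $i\ne j$, depend only on $n_i$ and $n_j$. Lemma 16, applied within $P\cup U_i\cup U_j$, gives $u_i\approx u_j$ if $n_i=n_j$, and $\mathrm{succ}(u_i,u_j)$ if $n_j=n_i+1$.

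Let $t(m,n)$ be the tile of $(u_1,u_2)$ when $n_1=m$ and $n_2=n$. By congruence in $\bar b(m,n,m)$, it is also the tile of $(u_3,u_2)$ whenever $n_3=m$ and $n_2=n$. In $\bar b(m+1,n,m)$ we have $\mathrm{succ}(u_3,u_1)$, so $(t(m,n),t(m+1,n))\in H$. The tuples $\bar b(m,n,n)$ and $\bar b(m,n+1,n)$ give the vertical condition in the same way. ∎

We can now state the classification, for schemes of any size.

**Theorem 18.** *Every finite scheme is tame or wild but not both, and applying the rules in any order decides which. For an arbitrary scheme $\mathcal W$:*

1. *If every finite part of $\mathcal W$ is tame, then $\mathcal L(\mathcal W)$ has the finite model property, so satisfiability of its sentences is decidable. For finite $\mathcal W$, the complexity is elementary.*
2. *Otherwise, the finitely satisfiable sentences and the unsatisfiable sentences of $\mathcal L(\mathcal W)$ are recursively inseparable. In particular, satisfiability and finite satisfiability are both undecidable.*

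*Proof.* Let $\mathcal W_0$ be a wild finite scheme, and take $\varphi_{\mathcal D}\in\mathcal L(\mathcal W_0)$ from Lemma 14. If $\mathcal D$ has a periodic tiling, then $\varphi_{\mathcal D}$ has a finite model. If $\varphi_{\mathcal D}$ is satisfiable, then Lemmas 14, 15 and 17 show that $\mathcal D$ tiles $\mathbb N^2$. Theorem 3 gives recursive inseparability for $\mathcal L(\mathcal W_0)$, and for every fragment including it.

By Theorem 13, a wild scheme therefore cannot be tame. Together with Lemma 7, this proves the first assertion and item 2. Item 1 follows from Theorem 13, since each sentence uses only a finite part of $\mathcal W$. ∎

For an orderly sentence $\varphi$, let $\mathcal W(\varphi)$ have one kind for each predicate of $\varphi$, namely the set of words to which that predicate is applied.

**Corollary 19.** *The orderly sentences $\varphi$ for which $\mathcal W(\varphi)$ is tame form a recursive class with the finite model property. It consists precisely of the sentences that belong to some decidable argument-sequence fragment.*

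*Proof.* We have $\varphi\in\mathcal L(\mathcal W(\varphi))$, and $\mathcal W(\varphi)$ is a finite part of every scheme $\mathcal W$ with $\varphi\in\mathcal L(\mathcal W)$. Apply Theorem 18. ∎

**Corollary 20.** *Suppose $\mathcal W$ has one kind for each length and permits all the words $x_ix_{i+1}\cdots x_j$. Then $\mathcal L(\mathcal W)$ is decidable if and only if all its words are adjacent.*

*Proof.* If all words are adjacent, we use the finite model property of $\mathcal{AF}$ [3, 4]. Otherwise, some permitted word $w$, of length $m$, has letters $x_i$ and $x_j$ at positions $t$ and $t+1$, in some order, with $j\ge i+2$. For sufficiently large $k$, take the finite part $\mathcal W_0$ with kinds $\{w,\mathbf x_m\}$ and $\{x_hx_{h+1}:h<k\}$.

The transfer rule, applied to equality, gives a designated $\sim$ and a basic map from the image of $w$ in $C_=$ to the image of $\mathbf x_m$ in $C_\sim$. The classes of $t$ and $t+1$ form a support, so $\{i,j\}$ is a support in $C_=$. Applying (Fill) with $\{j-1,j\}$, and repeating as necessary, we find that $\{i,i+2\}$ is a support.

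The variables $i,i+1,i+2$ therefore carry all the cells, links and tips of the irreducible atlas $\mathcal K(\mathcal W_1)$ of Example 8. A local model over $\mathcal K(\mathcal W_0)$ restricts to one over that atlas. Undecidability follows from Lemmas 14 and 17 and Theorem 3. ∎

The last paragraph also applies to $\mathcal W_2$ with the extra kind $\{34\}$, since (Fill) turns the supports $14$ and $34$ into $13$.

## 6 Conclusions

For relational logic without equality, the decidable argument-sequence fragments are exactly those with the finite model property, and three reduction rules recognize them. With one kind per arity, the adjacent fragment is the greatest one that contains all fluted formulas. Other decidable fragments lie outside it, and Corollary 19 collects all of them in one recursive class.

Several questions remain. The undecidability half of Theorem 18 persists when equality is added, but our finite models are built by duplicating elements. The adjacent fragment keeps the finite model property with equality [4], and we do not know whether the whole dichotomy survives. Our elementary bound for a tame finite scheme depends on the length of its reduction, and it would be interesting to read the exact complexity off the atlas. Finally, our fragments allow either quantifier at every variable. Restricting some variables to one quantifier would bring the prefix classes of [6] into the same setting, and a classification there would unite the two approaches to the decision problem.
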